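\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem*{thm1}{Theorem}
\theoremstyle{definition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\td}{\operatorname{tr.deg}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim #1:}}
\newcommand{\pf}{\par\noindent{\em Proof:} }

\begin{document}

\title{Algebraic independence of Stokes waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
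\pagestyle{plain}

\begin{abstract}
We prove that there are no algebraic relations between different Stokes waves. More precisely, let $v_1,\ldots,v_n$ be the complex velocities, as functions of the complex potential, of distinct smooth Stokes waves of any amplitudes, periods and depths. Then the $v_j$ and all their derivatives are algebraically independent over the field of all meromorphic functions on $\C$. We also prove that, in finite as well as infinite depth, the Riemann surface of a Stokes wave has infinitely many sheets over any strip reaching just past its first singularities, and that these sheets are algebraically independent.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about algebraic relations between Stokes waves, the periodic gravity waves of permanent form on the surface of an ideal fluid in irrotational motion (cf.\ \cite{Toland}). As is customary, we describe such a wave by its complex velocity $v$, regarded as a function of the complex potential $t$.

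In the approximate theories relations abound: linear and cnoidal waves obey addition theorems and multiplication formulas. They also occur in the full problem when gravity is replaced by surface tension or by constant vorticity, since the waves found in \cite{Crapper} and \cite{HW} are given by rational functions of an exponential. One can ask whether anything of this kind survives for gravity waves, be it an addition theorem, a superposition formula, or a differential transformation linking waves of different amplitudes or depths. Our main result gives a complete answer.

\begin{thm1}
Let $v_1,\ldots,v_n$ be distinct Stokes waves, each of finite or infinite depth, and let $\M(\C)$ be the field of meromorphic functions on $\C$. Then the functions $v_j^{(m)}$, for $1\leq j\leq n$ and $m\geq0$, are algebraically independent over $\M(\C)$.
\end{thm1}

The class of waves is specified in Definition \ref{wave}. It contains the classical Stokes waves of every amplitude short of the highest, and no symmetry is assumed. Horizontal translates of one wave count as distinct unless they coincide.

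The closest earlier work concerns the singularities of a single wave outside the fluid. Grant \cite{Grant} and Tanveer \cite{Tanveer} found that they are square root branch points; see also Plotnikov and Toland \cite{PT}. For deep water, Lushnikov \cite{Lushnikov} and Crew and Trinh \cite{CT} found a Riemann surface with infinitely many sheets, by numerical continuation and local series. For computations in finite depth see \cite{BDS}. Rational solutions with one pole of low order were ruled out, even for the time dependent problem, in \cite{LZ}. We know of no earlier result on relations between different waves. On the way to the theorem we prove that the number of sheets is infinite at every depth and amplitude (Proposition \ref{sheets}), and we then show that the sheets so obtained are algebraically independent (Corollary \ref{branches}).

\medskip

Here is an outline of the argument. Bernoulli's law says that the squared speed $P=|v|^2$ on the free surface solves the Abel equation
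\[E(v):\qquad P'=i\left(\frac1v-\frac vP\right).\]
We continue $P$ around its first branch point and follow the new branch back to the free surface. There it is caught in an explicit invariant polygon, in which it cannot be periodic. So $P$ has infinitely many branches in a strip on which $v$ is single valued.

The rest is algebra, and takes place at the movable branch point $P=0$. We show that the formal involution exchanging the two local branches is transcendental. This forces every algebraic correspondence between two equations $E(v_1)$ and $E(v_2)$ to be a M\"obius map, and these are easily listed. We also show that the expansion of $P/v$ at the branch point determines $v$. As $P/v$ is the complex conjugate of $v$, a count of transcendence degrees then turns independence of the functions $P_j$ into differential independence of the waves $v_j$.

The technique of proving that a correspondence between solutions is birational by means of Puiseux expansions is due to Nishioka \cite{Nishioka} for the first Painlev\'e equation, and was used by Nagloo \cite{Nagloo} for the second. For constant $v$, the equation $E(v)$ is a form of Rosenlicht's equation $y'=y/(y+1)$, whose nonconstant solutions are algebraically independent \cite{Rosenlicht}. General results that reduce algebraic independence to the case of few solutions are in \cite{FJM}. Our proofs do not rely on these results.

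\medskip

Section 2 contains the notation and the two algebraic statements about $E(v)$ (Propositions \ref{abel} and \ref{order}). In Section 3 we study the continuation of a Stokes wave and prove the main result (Theorem \ref{main}). In Section 4 we remove the restriction on the slope in deep water and state a conjecture about wave profiles.

\section{Preliminaries}

All differential fields are ordinary and contain $\C$ among their constants, and $i=\sqrt{-1}$. We write $k^{alg}$ for the algebraic closure of $k$ and $k\gen{v}$ for $k(v,v',v'',\ldots)$. An element $v$ is {\em differentially transcendental} over $k$ if $v,v',v'',\ldots$ are algebraically independent over $k$. Otherwise it is {\em differentially algebraic}, and then $\td(k\gen{v}/k)$ is finite. Derivations extend uniquely to algebraic extensions. Hence any field embedding of $k^{alg}$ into a differential field which is differential on $k$ is differential on $k^{alg}$.

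The equation $E(v)$ makes sense for any nonzero element $v$ of a differential field. If $y$ and $z$ are two distinct solutions, then subtraction gives
\begin{equation}\label{diff}
\frac{(y-z)'}{y-z}=\frac{iv}{yz}.
\end{equation}

Let $B$ be an algebraically closed differential field and let $v\in B$ be nonzero. We denote by $\mathcal{P}_v$ the algebraically closed field $\bigcup_m B((X^{1/m}))$ of Puiseux series, with the derivation
\[\Big(\sum a_\mu X^\mu\Big)'=\sum a_\mu'X^\mu+i\left(\frac1v-\frac vX\right)\sum\mu a_\mu X^{\mu-1}.\]
Thus $X$ solves $E(v)$. If $P$ is any solution of $E(v)$ which is transcendental over $B$, then $P\mapsto X$ extends to a differential embedding of $B(P)^{alg}$ in $\mathcal{P}_v$ over $B$. The {\em order} of a nonzero series is its least exponent, and dots will stand for terms of higher order. We will often use that
\begin{equation}\label{lead}
f\text{ has order }\mu\neq0\quad\Longrightarrow\quad \frac{f'}{f}=-i\mu vX^{-2}+\cdots.
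\end{equation}

\begin{lem}\label{involution}
The equation $E(v)$ has a solution $\sigma=-X+\cdots$ in $B[[X]]\subset\mathcal{P}_v$. If $v$ is differentially transcendental over $\C$, then $\sigma$ is transcendental over $B(X)$.
\end{lem}

\begin{proof}
Write $\sigma=\sum_{n\geq1}h_nX^n$ and $\sigma^2=\sum_n s_nX^n$, with $h_1=-1$. The equation reads $(\sigma^2)'=2i(\sigma/v-v)$. Its constant term holds because $s_2=1$. For $n\geq1$ the coefficient of $X^n$ gives
\[s_n'+i(n+1)s_{n+1}/v-i(n+2)vs_{n+2}=2ih_n/v.\]
Here $s_{n+2}$ is $-2h_{n+1}$ plus a polynomial in $h_2,\ldots,h_n$, and the other terms involve only $h_1,\ldots,h_n$. So the $h_n$ are determined recursively, and they lie in the ring $A=\C[v^{\pm1},v',v'',\ldots]$.

Now let $v$ be differentially transcendental over $\C$. Then $v\mapsto1$ defines a differential homomorphism $A\rightarrow\C$. It sends $\sigma$ to a series $\sigma_0=-X+\cdots\in\C[[X]]$ with $(1-1/X)\,d\sigma_0/dX=1-1/\sigma_0$, that is
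\begin{equation}\label{lambert}
d(X-\sigma_0)=\frac{df}{f},\qquad\text{where } f=\frac{1-\sigma_0}{1-X}.
\end{equation}
Suppose that $\sigma$ is algebraic over $B(X)$. Then for some $N$ the series $X^a\sigma^b$, $0\leq a,b\leq N$, are linearly dependent over $B$, so the maximal minors of their matrix of coefficients vanish in $A$. Their images in $\C$ vanish too, and so $\sigma_0$ is algebraic over $\C(X)$. On the compact Riemann surface of $\sigma_0$, the form $df/f$ has no residues by \eqref{lambert}. Hence $f$ is constant. Then $f=1$ and $\sigma_0=X$, a contradiction.
\end{proof}

We can now describe all algebraic relations between transcendental solutions of the equations $E(v)$. No assumption is made on how the coefficients are related to one another.

\begin{prop}\label{abel}
Let $M$ be a differential field, and let each of $v_1,\ldots,v_n\in M$ be differentially transcendental over $\C$. In a differential field extension of $M$, let $P_j$ be a solution of $E(v_j)$ which is transcendental over $M$. If $P_1,\ldots,P_n$ are algebraically dependent over $M$, then $v_k=\omega v_j$ and $P_k=\omega^2P_j$ for some $j\neq k$ and some $\omega$ with $\omega^3=1$.
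\end{prop}

\begin{proof}
We may assume that $P_1,\ldots,P_n$ is a minimal dependent family, so that $n\geq2$. Let $B$ be the differential field $M(P_3,\ldots,P_n)^{alg}$. Then $P_1$ and $P_2$ are transcendental over $B$, and $B(P_1)^{alg}=B(P_2)^{alg}$. Let $\sigma\in\mathcal{P}_{v_1}$ be given by Lemma \ref{involution}.

\claim{1} Let $y\in\mathcal{P}_{v_1}\setminus B$ be algebraic over $B(X)$ and solve $E(u)$ for some nonzero $u\in B$. Then $y=\alpha X+\cdots$ with $\alpha^2=u/v_1$.
\pf Let $\mu$ be the order of $y$, and assume first that $\mu\neq0$. By \eqref{lead}, $y'$ has order $\mu-2$. The right hand side of $E(u)$ has order $0$ if $\mu<0$, and order $-\mu$ if $\mu>0$. So $\mu=1$, and the leading coefficients give $\alpha^2=u/v_1$.

Now suppose that $\mu=0$, with $y\in B((X^{1/m}))$. Replacing $X^{1/m}$ by an $m$-th root of $\sigma$ defines an automorphism $g$ of $B((X^{1/m}))$ over $B$. It commutes with the derivation, because $X$ and $\sigma$ solve the same equation. So $g(y)$ solves $E(u)$, and it has the same constant term as $y$. If $g(y)\neq y$, then the logarithmic derivative of $g(y)-y$ has order $-2$ by \eqref{lead} and order $0$ by \eqref{diff}. Hence $g(y)=y$. Since $y\notin B$, the element $X$ is algebraic over $B(y)$, and therefore so is $g(X)=\sigma$. Then $\sigma$ is algebraic over $B(X)$, contrary to Lemma \ref{involution}.

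\claim{2} For $j=1,2$, the only solution of $E(v_j)$ in $B(P_j)^{alg}\setminus B$ is $P_j$.
\pf By symmetry we take $j=1$, and we embed $B(P_1)^{alg}$ in $\mathcal{P}_{v_1}$. By Claim 1 such a solution has the form $y=\pm X+\cdots$. Let $z\in\{X,\sigma\}$ have the same leading term. If $y\neq z$, then $y-z$ has some order $\mu>1$. Its logarithmic derivative is $-i\mu v_1X^{-2}+\cdots$ by \eqref{lead} and $iv_1X^{-2}+\cdots$ by \eqref{diff}, which is impossible. So $y=z$, and $y\neq\sigma$ by Lemma \ref{involution}.

\claim{3} There are $\lambda,\gamma\in B$, with $\lambda\neq0$, such that $1/P_2=\lambda/P_1+\gamma$.
\pf Every conjugate of $P_2$ over $B(P_1)$ solves $E(v_2)$ and lies in $B(P_2)^{alg}\setminus B$. By Claim 2 it equals $P_2$, so $P_2\in B(P_1)$. In the same way $P_1\in B(P_2)$. Thus $P_2$ is a M\"obius transform of $P_1$ over $B$, and by Claim 1 the transformation fixes $0$.

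\medskip

The element $Y_j=1/P_j$ satisfies $Y_j'=i(v_jY_j^3-Y_j^2/v_j)$. We substitute $Y_2=\lambda Y_1+\gamma$ and compare the coefficients of $Y_1^3$, $Y_1^2$, $Y_1$ and $1$:
\[v_1=\lambda^2v_2,\qquad 3\gamma v_2^2=1-\lambda^{-3},\qquad \lambda'=i\lambda\Big(3\gamma^2v_2-\frac{2\gamma}{v_2}\Big),\qquad \gamma'=i\Big(\gamma^3v_2-\frac{\gamma^2}{v_2}\Big).\]
Suppose that $\gamma\neq0$. By the second equation $\C(\lambda,\gamma)^{alg}$ contains $v_2$, and by the last two it is a differential field. Its transcendence degree is at most $2$, contradicting the hypothesis on $v_2$. So $\gamma=0$ and $\lambda^3=1$. Then $v_2=\lambda v_1$ and $P_2=\lambda^2P_1$.
\end{proof}

The second statement compares the order of $v$ with that of $P/v$.

\begin{prop}\label{order}
Let $v\neq0$ be differentially algebraic over a differential field $k$. Let $P$ be a solution of $E(v)$ which is transcendental over $k\gen{v}$, and put $w=P/v$. Then
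\[\td(k\gen{w}/k)=\td(k\gen{v}/k)+1.\]
\end{prop}

\begin{proof}
Put $K=k\gen{v}$ and $F=k\gen{w}$. As $F$ is contained in the differential field $K(P)=K(w)$, the left hand side is at most the right hand side.

Let $\mathcal{O}\subset K(w)$ be the valuation ring at $w=0$, let $\rho:\mathcal{O}\rightarrow K$ be the residue map, and let $\kappa=\rho(F\cap\mathcal{O})$. This is a field with $k\subseteq\kappa\subseteq K$. The valuation is trivial on $k$ and nontrivial on $F$, so $\td(F/k)\geq\td(\kappa/k)+1$. It is therefore enough to prove that $\kappa=K$.

Consider the derivation $Df=wf'$. From $E(v)$ we get
\[Dw=-\frac iv+\frac{i}{v^2}\,w-\frac{v'}{v}\,w^2\qquad\text{and}\qquad P\,DP=i(w^2-P).\]
So $D$ preserves $\mathcal{O}$, and hence $F\cap\mathcal{O}$. The Taylor map
\[T:\mathcal{O}\rightarrow K[[s]],\qquad T(f)=\sum_{n\geq0}\rho(D^nf)\frac{s^n}{n!},\]
is a ring homomorphism with $T\circ D=\frac{d}{ds}\circ T$, and it sends $F\cap\mathcal{O}$ into $\kappa[[s]]$. In particular $W=T(w)$ is a nonzero element of $s\kappa[[s]]$.

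The series $\Pi=T(P)=\sum_{n\geq1}\pi_ns^n$ has $\pi_1=-i$ and satisfies $\Pi\,d\Pi/ds=i(W^2-\Pi)$. For $n\geq2$, the coefficient of $s^n$ in this equation expresses $n\pi_n$ as a polynomial over $\kappa$ in $\pi_2,\ldots,\pi_{n-1}$. Hence $\Pi\in\kappa[[s]]$. Now
\[T(v)=\frac{\Pi}{W}\qquad\text{and}\qquad T(v^{(m+1)})=\frac1W\,\frac{d}{ds}T(v^{(m)}).\]
By induction all the series $T(v^{(m)})$ have their coefficients in $\kappa$. Their constant terms are the $v^{(m)}$, and so $\kappa=K$.
\end{proof}

\section{Algebraic independence and Stokes waves}

We work in a frame moving with the wave, in units where the acceleration of gravity is $1$. In the plane of the complex potential $t$, the free surface is the real axis and the bed is the line $\Im t=-h$. The position $z$ in the physical plane is a primitive of $1/v$.

\begin{defn}\label{wave}
Let $0<h\leq\infty$. A {\em Stokes wave} is a nonconstant function $v$ with a real period $\Lambda>0$, holomorphic and without zeros near $\{t\in\C:-h\leq\Im t\leq0\}$, such that:
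\newline
(i) $v>0$ on $\Im t=-h$ if $h<\infty$, and $v$ tends uniformly to a constant $c>0$ as $\Im t\rightarrow-\infty$ if $h=\infty$;
\newline
(ii) $\frac12|v|^2+\Im z$ is constant on $\R$;
\newline
(iii) $|\theta|<\arctan(11/18)\approx31.43^\circ$ on $\R$. Here $\theta=-\arg v$ is the inclination of the streamlines, normalized to vanish on the bed (at $\Im t=-\infty$ if $h=\infty$).
\end{defn}

\begin{rmk}
A smooth free surface without stagnation points is real analytic \cite{Lewy}, so the holomorphy across $\R$ excludes only singular waves such as the highest one. Condition (iii) is no restriction on the classical Stokes waves, those on the branches that bifurcate from uniform flow. Indeed Amick \cite{Amick} proved that their inclination is less than $31.15^\circ$ (see also the discussion in \cite{SW}).
\end{rmk}

Let $\mathcal{F}$ be the differential field of meromorphic germs at $t=0$. For a domain $U\ni0$ we regard the field $\M(U)$ of meromorphic functions on $U$ as a subfield of $\mathcal{F}$. The map $f\mapsto\tilde f$, where $\tilde f(t)=\overline{f(\bar t)}$, is an automorphism of the differential field $\mathcal{F}$.

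Fix a Stokes wave $v$ and put $P=v\tilde v$, so that $\tilde P=P$. Differentiating (ii) gives $P'=i(1/v-1/\tilde v)$, which is to say that $P$ solves $E(v)$. Note that $P$ is not constant. Otherwise $v$ would be real on $\R$, and by (i) and the maximum principle it would be constant. Let
\[\delta=\sup\{d>0: P\text{ is holomorphic and without zeros on }|\Im t|<d\}.\]

Then $v$ is holomorphic, periodic and without zeros on the strip
\begin{equation}\label{strip}
-2h-\delta<\Im t<\delta.
\end{equation}
For $h=\infty$ this follows from $v=P/\tilde v$. For $h<\infty$, reflection in the bed extends $v$ to $-2h\leq\Im t\leq0$ and gives $\tilde v(t)=v(t-2ih)$. The formula $v(t)=P(t)/v(t-2ih)$ then extends $v$ step by step up to height $\delta$, and a second reflection gives \eqref{strip}. In this case $E(v)$ is the differential-difference equation of Levi-Civita \cite{LC}. The function $\theta$ is harmonic and periodic on \eqref{strip}. Since $\log v$ is periodic, the mean of $\theta$ is the same on all horizontal lines, and so it is zero.

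We need Painlev\'e's description of the movable singularities of a first order equation (cf.\ \cite[Chapter 3]{Hille}). For $E(v)$ it takes the following form. Solutions cannot tend to infinity, because $|y'|$ is bounded where $|y|\geq1$.

\begin{fct}\label{painleve}
Let $v$ be holomorphic and without zeros near a segment $[t_1,t_0]$, and let $y$ be a solution of $E(v)$ which is holomorphic and nonzero along $[t_1,t_0)$. Then either $y$ is holomorphic and nonzero at $t_0$, or $y$ is a convergent power series in $(t-t_0)^{1/2}$ with
\begin{equation}\label{sqrt}
y^2\sim-2iv(t_0)(t-t_0).
\end{equation}
\end{fct}

\begin{lem}\label{angle}
We have $\delta<\infty$, and $|\theta|<\pi/3$ on $-\delta\leq\Im t\leq0$.
\end{lem}

\begin{proof}
Let $h=\infty$. The bound on $\theta$ follows from (iii) and the maximum principle. If $\delta=\infty$, then $P$ is entire and periodic. The equation $E(v)$ gives $P=O(1+|\Im t|)$ in the lower half-plane, and by symmetry everywhere. So $P$ is constant, which is not the case.

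Let $h<\infty$, and let $\beta(r)$ be the maximum of $|\theta|$ on $\Im t=r$. As $\theta$ is odd with respect to the bed, the maximum principle gives $\beta(r)\leq\beta(0)|r+h|/h$ for $-2h\leq r\leq0$. So $\beta<\pi/3$ on $[-2h,0]$, and $\beta<\pi/6$ on $[-3h/2,-h/2]$.

We show that if $-\delta<r\leq0$ and $\beta(r)<\pi/6$, then $\beta(r-h)<\pi/6$. On the line $\Im t=r$, the function $\phi(t)=-\theta(t)-\theta(t-2ih)$ is an argument of $P$. It is periodic with mean zero, and by $E(v)$
\[\phi'=\Im\frac{P'}{P}=\frac{\cos(\theta-\phi)}{|vP|}-\frac{|v|\cos(\theta+2\phi)}{|P|^2}.\]
Since $|\theta|<\pi/6$, we have $\phi'>0$ whenever $\phi=\pm\pi/3$. A periodic function cannot cross a level in only one direction, and $\phi$ vanishes somewhere. So $|\phi|<\pi/3$. Now
\[\theta\big(x+i(r-h+s)\big)+\theta\big(x+i(r-h-s)\big)\]
is harmonic in $(x,s)$ for $|s|\leq h$, and equals $-\phi(x+ir)$ for $s=\pm h$. The maximum principle, applied at $s=0$, gives $2\beta(r-h)<\pi/3$ as required.

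By induction $\beta(r)<\pi/6$ for $-\delta-h<r\leq-h/2$, and the bound on $\theta$ follows. If $\delta=\infty$, then $\theta$ is a bounded harmonic function on $\C$, and $v$ is constant.
\end{proof}

For $0<\epsilon<2h$ we put $S_\epsilon=\{-\delta-\epsilon<\Im t<\delta\}$. By \eqref{strip}, $v$ is holomorphic and without zeros on $S_\epsilon$.

\begin{prop}\label{sheets}
Analytic continuation of $P$ along paths in $S_\epsilon$ produces infinitely many distinct germs at some point of $\R$. In particular $P$, and every branch of $P$ over $S_\epsilon$, is transcendental over $\M(S_\epsilon)$.
\end{prop}

\begin{proof}
The second assertion follows from the first, since a polynomial equation over $\M(S_\epsilon)$ satisfied by one branch is satisfied by all.

By periodicity, the symmetry $\tilde P=P$ and the maximality of $\delta$, the second alternative of Fact \ref{painleve} occurs at some point $t_0=x_0-i\delta$. At $t=t_0+is$, for small $s>0$, the two local branches are asymptotic to $\pm\sqrt{2v(t_0)s}$, where we take the principal root. Let $Q$ be the branch with the minus sign. We first follow $Q$ upwards.

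\claim{1} $Q$ continues along the segment $(t_0,x_0]$, and $\Re Q(x_0)<0$.
\pf Put $R(s)=-Q(t_0+is)$ and $\alpha=\arg R$. By Lemma \ref{angle}, $|\alpha|<\pi/3$ for small $s$. We have $dR/ds=1/v+v/R$, so that
\[\frac{d\alpha}{ds}=\frac{\sin(\theta-\alpha)}{|vR|}-\frac{|v|\sin(\theta+2\alpha)}{|R|^2}.\]
As $|\theta|<\pi/3$, this is negative for $\alpha=\pi/3$ and positive for $\alpha=-\pi/3$. Hence $|\alpha|<\pi/3$ for as long as $R$ is defined and nonzero. Suppose that $R$ tends to $0$ as $s$ increases to some $s_1\leq\delta$. By \eqref{sqrt}, $R^2\sim2v(s-s_1)$, so $\alpha$ tends to $\pm\pi/2-\theta/2$. This has absolute value greater than $\pi/3$, which is impossible. The claim now follows from Fact \ref{painleve}.

\medskip

Next we follow $Q$ along the real axis, where $P=|v|^2$. Put $W=Q/P$. The mirror image $\overline{v(-\bar t)}$ of $v$ is again a Stokes wave, with the same $h$ and $\delta$, and passing to it replaces $W(x_0)$ by its complex conjugate. So we may assume that $\Im W(x_0)\geq0$. By Claim 1, $W(x_0)$ then lies in $\overline\Omega\setminus\{0\}$, where $\Omega$ is the convex domain
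\[\Omega=\{a+ib:\ b>0,\ b>2a,\ a<1/2\}.\]
On $\R$ put $p=\tan\theta$ and $\nu=|v|^{-3}\cos\theta$, so that $|p|<11/18$ and $\nu>0$. For any solution $y$ of $E(v)$, the quotient $W=y/P$ satisfies
\begin{equation}\label{W}
W'=\nu\left(i-p+2pW-\frac{i+p}{W}\right).
\end{equation}

\claim{2} Every solution of \eqref{W} with $W(x_0)\in\overline\Omega\setminus\{0\}$ exists, and lies in $\Omega$, for all real $x>x_0$.
\pf Write $W=a+ib$. Then
\[\frac{a'}{\nu}=p(2a-1)-\frac{pa+b}{a^2+b^2},\qquad\frac{b'}{\nu}=1+2pb-\frac{a-pb}{a^2+b^2}.\]
On the three sides of $\Omega$, with the origin removed, we find
\begin{align*}
b=0,\ a<0:&\qquad b'/\nu=1-1/a>0,\\
a=\tfrac12,\ b\geq1:&\qquad a'/\nu=-\frac{b+p/2}{b^2+1/4}<0,\\
b=2a,\ 0<a\leq\tfrac12:&\qquad (b-2a)'/\nu=1+2p+\frac{3+4p}{5a}\geq\frac{11+18p}{5}>0.
\end{align*}
So the solution enters $\Omega$ at once and stays there for as long as it is nonzero. Suppose that it tends to $0$ as $x$ increases to $x_1$. By \eqref{sqrt} its argument tends to $\pi/4-\theta(x_1)/2$ modulo $\pi$. Since $|\theta|<\arctan(3/4)=2\arctan2-\pi/2$, this number lies strictly between $0$ and $\arctan2$. But the points of $\Omega$ have arguments between $\arctan2$ and $\pi$. So the solution never tends to $0$, and by Fact \ref{painleve} it exists for all $x>x_0$.

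\medskip

The coefficients of \eqref{W} have period $\Lambda$. By Claim 2, the period map $\Phi:W(x_0)\mapsto W(x_0+\Lambda)$ is a holomorphic map from $\Omega$ to itself.

\claim{3} Every orbit of $\Phi$ in $\Omega$ is infinite.
\pf Let $\ell=\int_0^\Lambda dt/v$ be the wavelength, which is real by (ii) and positive by (iii). If $y$ solves $E(v)$ and $|y(x_0)|$ is large, then integration gives
\[y(x_0+\Lambda)=y(x_0)+i\ell+O(1/|y(x_0)|).\]
Hence $\Im\Phi(W)\geq\Im W+\ell/(2P(x_0))$ once $\Im W$ is large enough, and so some orbit tends to infinity. By the Schwarz--Pick lemma, any two orbits stay at bounded distance from each other in the hyperbolic metric of $\Omega$. If one orbit were finite, every orbit would thus lie in a compact subset of $\Omega$, a contradiction.

\medskip

By Claims 2 and 3, $Q$ continues along $[x_0,\infty)$ and takes infinitely many values at the points $x_0+m\Lambda$, $m\geq1$. Since $P$ is periodic, the germ of $Q(t+m\Lambda)$ at $x_0$ is a continuation of $P$ along a path in $S_\epsilon$. So there are infinitely many such germs.
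\end{proof}

\begin{lem}\label{reflect}
Let $k\subseteq\mathcal{F}$ be a differential field which is stable under $f\mapsto\tilde f$. If $P$ is transcendental over $k\gen{v}$, then $v$ is differentially transcendental over $k$. In particular this holds for $k=\C$.
\end{lem}

\begin{proof}
The automorphism $f\mapsto\tilde f$ maps $k$ onto itself and $k\gen{v}$ onto $k\gen{\tilde v}$. So these two fields have the same transcendence degree over $k$. Since $\tilde v=P/v$, Proposition \ref{order} shows that this degree cannot be finite. For $k=\C$ the hypothesis holds by Proposition \ref{sheets}, because $\C\gen{v}\subseteq\M(S_\epsilon)$.
\end{proof}

Thus Proposition \ref{abel} applies to Stokes waves, and we can prove the main result.

\begin{thm}\label{main}
Let $v_1,\ldots,v_n$ be distinct Stokes waves. Then the functions $v_j^{(m)}$, for $1\leq j\leq n$ and $m\geq0$, are algebraically independent over $\M(\C)$.
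\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being empty. Let $h_j$, $P_j$ and $\delta_j$ be attached to $v_j$ as above. We number the waves so that $\delta=\delta_n$ is the least of the $\delta_j$, and we put $J=\{j:\delta_j=\delta\}$. Choose $\epsilon>0$ such that $\epsilon<2h_j$ for all $j$, and $\delta+\epsilon<\delta_j$ for $j\notin J$. Let $M$ be the field of meromorphic functions on $-\delta-\epsilon<\Im t<\delta$.

The field $M$ contains $\M(\C)$. It contains every $v_j$ by \eqref{strip}, and it contains $P_j$ for $j\notin J$. For $j\in J$, on the other hand, $P_j$ is transcendental over $M$ by Proposition \ref{sheets}. A relation $v_k=\omega v_j$ with $\omega^3=1$ forces $\omega=1$ by (iii), and hence $j=k$. So by Proposition \ref{abel} the $P_j$, $j\in J$, are algebraically independent over $M$.

Now let
\[k=\M(\C)\gen{v_1,P_1,\ldots,v_{n-1},P_{n-1}}.\]
This field is stable under $f\mapsto\tilde f$, since $\tilde v_j=P_j/v_j$ and $\tilde P_j=P_j$. Moreover $k\gen{v_n}$ is contained in the differential field $M(P_j:j\in J,\ j\neq n)$, over which $P_n$ is transcendental. By Lemma \ref{reflect}, $v_n$ is differentially transcendental over $k$, and so over $\M(\C)\gen{v_1,\ldots,v_{n-1}}$. The induction hypothesis completes the proof.
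\end{proof}

\begin{cor}\label{shifts}
Let $v$ be a Stokes wave of least period $\Lambda$, and let $(a_j,b_j)$, $1\leq j\leq n$, be distinct elements of $\R_{>0}\times\R/\Lambda\mathbb{Z}$. Then the functions $v^{(m)}(a_jt+b_j)$, for $1\leq j\leq n$ and $m\geq0$, are algebraically independent over $\M(\C)$.
\end{cor}

\begin{proof}
Each $a_j^{-1/3}v(a_jt+b_j)$ is a Stokes wave, of least period $\Lambda/a_j$. So these waves are distinct, and Theorem \ref{main} applies.
\end{proof}

One cannot allow arbitrary complex shifts here, because Levi-Civita's equation relates $v(t)$ to $v(t-2ih)$. The same tools apply to the sheets of a single wave.

\begin{cor}\label{branches}
Let $v$ be a Stokes wave, let $0<\epsilon<2h$, and let $U=\{-\delta<\Im t<\delta+\epsilon\}$. Then $v$ has infinitely many branches over $U$. Distinct branches at a common point are algebraically independent over $\M(U)$.
\end{cor}

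\begin{proof}
The branches of $P$ over $S_\epsilon$ solve $E(v)$. By Proposition \ref{sheets} there are infinitely many, and each is transcendental over $\M(S_\epsilon)$. We apply Proposition \ref{abel} with all $v_j$ equal to $v$, so that $\omega=1$. It shows that distinct branches are algebraically independent. By reflection in $\R$ the same holds for $P$ over $U$. Finally $v=P/\tilde v$, and $\tilde v$ is holomorphic and without zeros on $U$.
\end{proof}

\section{Further comments}

In deep water no bound on the slope is needed, because the point at infinite depth can take the place of the polygon $\Omega$.

\begin{prop}
If $v_1,\ldots,v_n$ all have infinite depth, then Theorem \ref{main} holds without condition (iii) of Definition \ref{wave}.
\end{prop}

\begin{proof}
Choose $\epsilon>0$ such that all the $v_j$ are holomorphic and without zeros on $H=\{\Im t<\epsilon\}$. Let $v$ be one of them. We show that $P$ is transcendental over $\M(H)$.

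If not, consider its monic minimal polynomial. The coefficients have period $\Lambda$, because $P$ does. All the roots solve $E(v)$, so by Fact \ref{painleve} they have no poles, and the coefficients are holomorphic. The roots are therefore bounded over $\R$, and by $E(v)$ they are $O(1+|\Im t|)$ in the lower half-plane. It follows that the coefficients are holomorphic functions of $q=e^{-2\pi it/\Lambda}$ at $q=0$. So each root $y$ is a Puiseux series in $q$ with nonnegative exponents. Then $y'\rightarrow0$ as $q\rightarrow0$, and $E(v)$ gives $y\rightarrow c^2$. The difference of two distinct roots would thus have some order $\mu>0$ in $q$, and \eqref{diff} would give $-2\pi i\mu/\Lambda=i/c^3$. This is impossible, so $P$ is the only root. Hence $P$ is holomorphic and bounded in the lower half-plane, and by symmetry in $\C$. This contradicts the fact that $P$ is not constant.

The proofs of Lemma \ref{reflect} and Theorem \ref{main} now go through with $M=\M(H)$ and $J=\{1,\ldots,n\}$. A relation $v_k=\omega v_j$ forces $\omega=1$, since both waves have positive limits at infinite depth.
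\end{proof}

Our arguments do not cover the highest wave, for which the singularities reach the surface, or solitary waves, for which there is no period map. They also use the complex potential as the common independent variable, since in that variable one reflection serves for all the waves at once. We expect the same independence in the physical plane.

\begin{con}
Let $\eta_1(x),\ldots,\eta_n(x)$ be the profiles of Stokes waves, no two of which differ by a constant. Then the $\eta_j$ and all their derivatives are algebraically independent over $\C(x)$.
\end{con}

\end{document}
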